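# On Infeld–Plebański delta functions of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A "good" delta function acts as Dirac's on continuous functions and gives preassigned values to certain singular powers. We determine exactly which values a limit of ordinary integrals can give to all real powers at once, with logarithms and angular factors included. For pure powers they are the functions of the first Baire class. We also find sharp thresholds for the height and the support of the approximating functions. The second threshold is a ratio of complete elliptic integrals.

> *…the shortest and best way between two truths of the real domain often passes through the imaginary one.*
>
> J. Hadamard, after P. Painlevé

## 1 Introduction

The field of a point mass is infinite precisely where the mass sits. In their work on the problem of motion, L. Infeld and J. Plebański [1] met this difficulty by changing the delta function. Their $\hat\delta$ reproduces $f(0)$ for every continuous $f$ and also satisfies

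$$\int \hat\delta(x)\,|x|^{-s}\,dx=\omega(s) \tag{1}$$

for finitely many orders $s$, the values $\omega(s)$ being chosen in advance. They justified these axioms by the *realistic method*, in which $\hat\delta$ stands for a family of ordinary functions and the limit is taken after integration. O. Rosas-Ortiz [2] reviewed the construction, asked whether the "δ-zoology" is exhausted, and discussed a further object $\breve\delta$ obeying the formal rule $|x|\breve\delta=-\delta$.

Later work has gone in two directions. In the first, one defines a functional directly on singular functions. Examples are the *partie finie* of post-Newtonian theory [3, 4] and the thick delta functions of Estrada, Fulling and Yang [5]. Blanchet and Faye [3] admit arbitrary real orders. They recover their functional as a limit of Riesz kernels, but the integrals in that limit diverge and must themselves be regularized.

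In the second direction the integrals are ordinary, but there are only countably many conditions. This is the setting of the moment theorems of Durán and of Estrada and Vindas [6], and of the enhanced regulators of Padilla and Smith [7]. Rescaling a fixed profile $\phi$ cannot do better. It turns the integral in (1) into $\varepsilon^{-s}\int\phi\,|x|^{-s}dx$, which stays finite for $s>0$ only at the zeros of an analytic function.

Here we keep ordinary integrals and admit the whole continuum of orders. To my knowledge the following results are new.

* Equation (1) can hold for all $s>0$ if and only if $\omega$ is a pointwise limit of continuous functions. With logarithms and angular factors there is a similar complete classification (Theorem 1).
* A family supported in $\varepsilon^\kappa\le|x|\le\varepsilon$ can handle all orders in $(a,b)$ if and only if $\kappa\ge kK(k)/(K(k)-E(k))$, where $k=a/b$ (Theorem 2).
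* A family of radius $\varepsilon$ and height at most $h(\varepsilon)$ can handle all orders if and only if $h$ outgrows every power of $1/\varepsilon$ (Theorems 1 and 3).

Section 2 studies superpositions of ordinary delta functions, and gives an explicit example and the basic estimate. Section 3 contains the classification. Section 4 treats the two thresholds, returns to $\breve\delta$ and closes with some remarks.

## 2 The Dirac delta function and its superpositions

We work in $\mathbb R^d$, $d\ge1$, and write

$$r=|x|,\qquad \mathbf n=x/r,\qquad t=\ln(1/r),\qquad T=\ln(1/\varepsilon).$$

Then $dx=A_d\,r^d\,dt\,d\Omega$, where $A_d$ is the area of the unit sphere ($A_1=2$) and $d\Omega$ is its normalized measure.

A *model* is a family of real integrable functions $\delta_\varepsilon$, defined for small $\varepsilon>0$ and vanishing for $r>\varepsilon$, such that $\int f\delta_\varepsilon\,dx\to f(0)$ for every continuous $f$. By the Banach–Steinhaus theorem, the last condition is equivalent to

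$$\int\delta_\varepsilon\,dx\to1,\qquad \limsup_{\varepsilon\to0}\|\delta_\varepsilon\|_1<\infty. \tag{2}$$

The model *assigns the value* $\widetilde F$ to a function $F$ if each $F\delta_\varepsilon$ is Lebesgue integrable and $\int F\delta_\varepsilon\,dx\to\widetilde F$. By (2), it assigns zero to every bounded measurable function that tends to zero at the origin.

Fix a smooth $\rho\ge0$ with support in $(0,1)$ and unit integral, and put

$$D_\tau(x)=\frac{\rho(t-\tau)}{A_d\,r^d},\qquad R(s)=\int\rho(t)e^{st}dt>0 .$$

Thus $D_\tau$ is an ordinary smooth approximation of Dirac's function, supported in $e^{-\tau-1}<r<e^{-\tau}$. A *comb* on an interval is a finite real combination $\alpha=\sum c_j[\tau_j]$ of unit masses at distinct points $\tau_j$ of that interval. We set

$$\|\alpha\|=\sum|c_j|,\qquad \hat\alpha(s)=\sum c_je^{s\tau_j},\qquad D_\alpha=\sum c_jD_{\tau_j}.$$

For $p=0,1,2,\dots$ we then have

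$$\int D_\alpha\,r^{-s}t^p\,dx=(R\hat\alpha)^{(p)}(s),\qquad \|D_\alpha\|_1\le\|\alpha\|. \tag{3}$$

### An explicit good function

Cancelling powers by combining different scales is an old device, familiar from Richardson extrapolation and Seeley's extension operator [8]. Alternating Poisson weights cancel all powers together. Let

$$\delta_\varepsilon=e^{1/T}\sum_{j=0}^\infty\frac{(-1/T)^j}{j!}\,D_{(j+1)T}. \tag{4}$$

For fixed $\varepsilon$, any given derivative of the $j$th term is $O(C^j/j!)$, and so is the integral of its modulus against $r^{-s}$. Hence $\delta_\varepsilon$ is smooth and may be integrated term by term:

$$\int\delta_\varepsilon\,r^{-s}dx=R(s)\exp\Big(\frac1T+sT-\frac{e^{sT}}T\Big),\qquad\|\delta_\varepsilon\|_1\le e^{2/T}.$$

The integral equals one at $s=0$ and tends to zero for every $s>0$. Since (4) is radial,

$$F=\sum_i r^{-s_i}f_i(\mathbf n)+f_0(\mathbf n)+o(1)\quad\Longrightarrow\quad\widetilde F=\int f_0\,d\Omega \tag{5}$$

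for any finite set of orders $s_i>0$ and any continuous angular coefficients. This is the partie finie on the whole class of [3], now obtained from absolutely convergent integrals.

The model (4) diverges on $\ln r$, and it produces only the values $\omega=0$. To go further we need to know how cheaply a comb can be replaced by one lying at smaller scales.

### A harmonic function

Let $0<a<b$ and $k=a/b$. Denote by $\langle\cdot\rangle$ the mean over $0<\theta<\pi/2$ with weight $(1-k^2\sin^2\theta)^{-1/2}$, and define

$$\kappa_*(k)=\frac1{k\langle\sin^2\theta\rangle}=\frac{k\,K(k)}{K(k)-E(k)}. \tag{6}$$

Here $K$ and $E$ are the complete elliptic integrals of modulus $k$. For $k'>k$, the ratio of the weight for $k'$ to that for $k$ increases with $\theta$. So $\langle\sin^2\theta\rangle$ increases with $k$, starting from $1/2$. Therefore $\kappa_*$ is strictly decreasing, and

$$b/a<\kappa_*(a/b)<2b/a. \tag{7}$$

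Put $a_0^2=a^2\langle\sin^2\theta\rangle$ and, for $z=\xi+iy$,

$$w(z)=\frac{a_0^2-z^2}{\sqrt{(a^2-z^2)(b^2-z^2)}},\qquad v(z)=\operatorname{Re}\int_0^zw(z')\,dz'.$$

The root is holomorphic off $[-b,-a]\cup[a,b]$ and positive at the origin. The function $w$ is real on the imaginary axis and purely imaginary on both edges of $[a,b]$. The substitution $z=a\sin\theta$ gives $\int_0^aw=0$.

It follows that $v$ is single valued and harmonic in

$$G=\{\xi>0\}\setminus[a,b],$$

and tends to zero at every finite boundary point. At infinity $w=1+O(|z|^{-2})$, so $v-\xi$ is bounded in $G$. Finally, since $a_0<a<b$,

$$w(iy)=\frac{a_0^2+y^2}{\sqrt{(a^2+y^2)(b^2+y^2)}}\ \ge\ w(0)=\frac1{\kappa_*}. \tag{8}$$

### Moving a comb to smaller scales

Without an upper bound on the nodes, approximations like the following one are known in the theory of universal Dirichlet series [9]. They are proved there by duality, as here. The additional point is the bound $\kappa T$, which Section 4 shows to be optimal. The use of a harmonic majorant to find such a threshold is modelled on the theory of incomplete polynomials [10].

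**Lemma 1.** *Let $\kappa>\kappa_*(a/b)$ and let $m\ge0$ be an integer. There is $\gamma>0$ such that, for all large $T$ and every comb $\alpha$ on $[0,T]$, some comb $\nu$ on $[T,\kappa T]$ satisfies*

$$\|\nu\|\le e^{-\gamma T}\|\alpha\|,\qquad\|\hat\nu-\hat\alpha\|_{C^m[a,b]}\le e^{-\gamma T}\|\alpha\|.$$

*Proof.* We first find a rectangular contour $\Gamma\subset G$, surrounding $[a,b]$, on which $\kappa v>\xi$. Its vertices will be $\xi_0\pm iy_0$ and $\xi_1\pm iy_0$. Recall that $v(iy)=0$ and $\partial_\xi v=\operatorname{Re}w$.

Since $\kappa>1$, we can choose $y_0$ so that $\operatorname{Re}w>1/\kappa$ for $|z|\ge y_0$. This settles the horizontal sides. By (8), the same inequality holds on $[0,\xi_0]\times[-y_0,y_0]$ for small $\xi_0>0$, which settles the left side. On the right side any large $\xi_1$ will do, because $v-\xi$ is bounded. Put

$$3\gamma=\min_\Gamma(\kappa v-\xi)>0 .$$

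Let $\sigma$ be a continuous real linear functional on $C^m[a,b]$, acting in the variable $s$ and extended to complex functions by linearity. Set

$$f(\tau)=\sigma(e^{s\tau}),\qquad B=\|\sigma\|+\max_{[0,\kappa T]}|f|.$$

For $z\notin[a,b]$ consider the holomorphic function

$$H(z)=e^{-\kappa Tz}\,\sigma\Big(\frac{e^{\kappa Ts}}{s-z}\Big)=\int_0^{\kappa T}f(\tau)e^{-z\tau}d\tau+\sigma\Big(\frac1{s-z}\Big). \tag{9}$$

Choose $\Delta>0$, smaller than the distance from $\Gamma$ to $[a,b]$, so that $\kappa|v|\le\gamma$ at distance $\Delta$ from $[a,b]$. Let $G'$ be the part of $G$ at distance greater than $\Delta$ from $[a,b]$.

The second expression in (9) gives $|H|\le(\kappa T+C)B$ on the closure of $G'$, with $C$ independent of $T$ and $\sigma$. The first expression shows that the subharmonic function $\ln|H|+\kappa Tv$ is bounded above in $G'$. The Phragmén–Lindelöf maximum principle therefore yields

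$$|H(z)|\le(\kappa T+C)\,B\,e^{\gamma T-\kappa Tv(z)},\qquad z\in G'.$$

Cauchy's formula gives $f(\tau)=-\frac1{2\pi i}\oint_\Gamma H(z)e^{z\tau}dz$. Hence, for large $T$,

$$\max_{[0,T]}|f|\le\frac{|\Gamma|}{2\pi}(\kappa T+C)\,B\,e^{-2\gamma T}\le\tfrac14e^{-\gamma T}B.$$

Absorbing the contribution of $[0,T]$ to $B$, we obtain

$$\max_{[0,T]}|f|\le\tfrac12e^{-\gamma T}\Big(\|\sigma\|+\max_{[T,\kappa T]}|f|\Big). \tag{10}$$

We may now assume $\|\alpha\|=1$. Consider the functions $\hat\nu+g$, where $\nu$ is a comb on $[T,\kappa T]$ with $\|\nu\|\le e^{-\gamma T}$, and $\|g\|_{C^m}<e^{-\gamma T}$. They form an open convex subset of $C^m[a,b]$. If $\hat\alpha$ were outside it, the Hahn–Banach theorem would give $\sigma\ne0$ with

$$e^{-\gamma T}\Big(\|\sigma\|+\max_{[T,\kappa T]}|f|\Big)\le\sigma(\hat\alpha)\le\max_{[0,T]}|f|.$$

This contradicts (10). ∎

## 3 The Infeld–Plebański delta functions of all orders

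Let $Y_0=1,Y_1,\dots$ be a real orthonormal basis of spherical harmonics for $d\Omega$. For $d=1$ it consists of $1$ and $\operatorname{sgn}x$. We replace axiom (1) by

$$\lim_{\varepsilon\to0}\int\delta_\varepsilon\,r^{-s}\,t^p\,Y_l(\mathbf n)\,dx=\omega_{lp}(s)\qquad\text{for all }s\ge0\text{ and all }l,p, \tag{11}$$

where the $\omega_{lp}$ are given real functions and all integrals converge absolutely. Recall that a function is of the *first Baire class* if it is a pointwise limit of a sequence of continuous functions.

**Theorem 1.** *A model satisfying (11) exists if and only if the following three conditions hold.*

* **(A)** *There is a finite signed measure $\mu$ on the unit sphere, of total mass one, such that $\omega_{l0}(0)=\int Y_l\,d\mu$ for all $l$.*
* **(B)** *Every $\omega_{lp}$ is of the first Baire class on $(0,\infty)$.*
* **(C)** *For every $l$ and $m$ there is a dense open subset of $(0,\infty)$ on which $\omega_{l0}$ is $C^m$ and $\omega_{lp}=\omega_{l0}^{(p)}$ for $p\le m$.*

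*Suppose they hold, and let $h$ satisfy $\varepsilon^Nh(\varepsilon)\to\infty$ for every $N$. Then one can choose $\delta_\varepsilon\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with*

$$\sup|\delta_\varepsilon|\le h(\varepsilon),\qquad\|\delta_\varepsilon\|_1\to\|\mu\|,$$

*and the total variation $\|\mu\|$ is the least possible limit. The model can be taken radial if $\omega_{lp}=0$ for all $l\ge1$. If (11) is required only for $p=0$, the same statements hold with (C) omitted.*

The values given to the pure logarithms ($s=0$, $p\ge1$) are thus entirely free.

Conditions (B) and (C) come from a fact about functions of one real variable. The related question for one derivative of a uniformly convergent sequence was studied by Darji [11].

**Lemma 2.** *Let $\omega_0,\omega_1,\dots$ be real functions on $I=(0,\infty)$. There are $g_n\in C^\infty(I)$ with $g_n^{(p)}\to\omega_p$ pointwise for every $p$ if and only if the $\omega_p$ satisfy (B) and (C), with the index $l$ suppressed.*

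*Proof.* Suppose the $g_n$ exist. Then (B) is immediate. Fix $m$. The closed sets $\{s:\sup_n|g_n^{(m+1)}(s)|\le N\}$, $N=1,2,\dots$, cover $I$. By Baire's theorem, every interval contains a compact subinterval on which the $g_n^{(m+1)}$ are uniformly bounded. There the $g_n^{(m)}$ are equicontinuous and converge pointwise, so they converge uniformly. Integration gives the same for the lower derivatives, and (C) follows.

For the converse we need an auxiliary statement.

(∗) *Let $Z\subset I$ be compact and nowhere dense, let $W\subset I$ be an open neighbourhood of $Z$, let $\psi_m,\dots,\psi_n$ be continuous on $Z$, and let $\eta>0$. There is $u\in C_c^\infty(W)$ with $|u^{(p)}|\le\eta$ everywhere for $p<m$, and $|u^{(p)}-\psi_p|\le\eta$ on $Z$ for $m\le p\le n$.*

By addition it suffices to treat the case in which only one function, $\psi_q$, is nonzero. Since $Z$ is totally disconnected, some $\phi\in C_c^\infty(I)$ is locally constant near $Z$ and within $\eta$ of $\psi_q$ on $Z$. Fix $\chi\in C_c^\infty(W)$ equal to one near $Z$. If $q=0$, take $u=\chi\phi$.

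If $q\ge1$, cut a compact interval containing both supports into pieces of length at most $\ell$. In each piece subtract from $\phi$ a smooth bump of one sign, supported inside the piece and off $Z$, so that the integral over the piece becomes zero. The primitive of the resulting function, taken from the left end, is bounded by $2\ell\max|\phi|$. Let $\Phi$ be the $q$-fold primitive and put $u=\chi\Phi$. The derivatives of $u$ of order less than $q$ are $O(\ell)$. Near $Z$ the $q$th derivative is $\phi$ and the higher ones vanish. A small $\ell$ proves (∗).

Now assume (B) and (C). Let $U_m$ be the largest open set with the property in (C), and put $U_{-1}=I$. These sets decrease. The differences $Z_m=U_{m-1}\setminus U_m$ are disjoint, nowhere dense and σ-compact. Choose compact sets $U_{mn}\uparrow U_m$ and $Z_{mn}\uparrow Z_m$, and continuous functions $\psi_{pn}\to\omega_p$, as $n\to\infty$.

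Fix $n$. Multiply $\omega_0$ by a cutoff in $C_c^\infty(U_0)$ equal to one near $\bigcup_{p\le n}U_{pn}$, and mollify. This gives a smooth $g$ with

$$|g^{(p)}-\omega_p|\le1/n\quad\text{on }U_{pn},\qquad p\le n.$$

Choose pairwise disjoint open neighbourhoods $W_m$ of the sets $Z_{mn}$, $m\le n$, such that $W_m$ misses $U_{pn}$ for $m\le p\le n$. Apply (∗) to $Z_{mn}$ and $W_m$, with $\psi_p=\psi_{pn}-g^{(p)}$ and $\eta=n^{-2}$. Call the result $u_m$, and set $g_n=g+\sum_{m\le n}u_m$.

Fix $s$ and $p$. If $s\in U_p$, then $s\in U_{pn}$ for large $n$. Only the $u_m$ with $m>p$ contribute at $s$, so $|g_n^{(p)}(s)-\omega_p(s)|\le2/n$. Otherwise $s\in Z_m$ for some $m\le p$, and $|g_n^{(p)}(s)-\psi_{pn}(s)|\le n^{-2}$ for large $n$. In both cases $g_n^{(p)}(s)\to\omega_p(s)$. ∎

The next step realizes any one of these smooth functions by a comb that is close to a single point mass.

**Lemma 3.** *Let $n\ge2$, $g\in C^\infty(0,\infty)$, $b_0,\dots,b_n\in\mathbb R$ and $\eta>0$. There is $\Lambda$ such that, for all large $T$, some comb $\beta$ on $[T,\Lambda T]$ satisfies*

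$$\|\beta-b_0[T]\|\le\eta,\qquad\|R\hat\beta-g\|_{C^n[1/n,n]}\le\eta,\qquad|(R\hat\beta)^{(p)}(0)-b_p|\le\eta\quad(p\le n).$$

*Proof.* Since $R(0)=1$, the equations $(R\hat\alpha)^{(p)}(0)=b_p$ form a triangular system for the moments $m_p=\sum c_j\tau_j^p$ of a comb $\alpha$. Its solution is independent of $T$ and has $m_0=b_0$.

Let $\ell_0,\dots,\ell_n$ be the Lagrange polynomials for the nodes $1,\lambda,2\lambda,\dots,n\lambda$, where $\lambda>1$. The comb $\alpha$ with nodes $T,\lambda T,\dots,n\lambda T$ and weights

$$c_j=\sum_{p=0}^n\frac{\ell_j^{(p)}(0)}{p!}\,\frac{m_p}{T^p}=b_0\ell_j(0)+O(1/T)$$

has exactly these moments. As $\lambda\to\infty$ we have $\ell_0(0)\to1$, and $\ell_j(0)\to0$ for $j\ge1$. Fix $\lambda$ so that $\|\alpha-b_0[T]\|\le\eta/2$ for large $T$.

The Weierstrass theorem in the variable $e^s$ gives a comb $\alpha'$ on the nonnegative integers, independent of $T$, with $\|R\hat\alpha'-g\|_{C^n[1/n,n]}\le\eta/2$. Apply Lemma 1 to $\alpha'-\alpha$, with $[a,b]=[1/n,n]$, $m=n$, and $n\lambda T$ in place of $T$. By (7) we may take $\kappa=2n^2$.

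Put $\beta=\alpha+\nu$ and $\Lambda=2n^3\lambda$. Since $\|\alpha'-\alpha\|$ stays bounded, both $\|\nu\|$ and $\|\hat\beta-\hat\alpha'\|_{C^n[1/n,n]}$ are exponentially small in $T$. So is $|\hat\nu^{(p)}(0)|\le(\Lambda T)^p\|\nu\|$. The three inequalities follow. ∎

*Proof of Theorem 1.* Suppose a model satisfies (11). Project the measures $\delta_\varepsilon dx$ onto the sphere by $x\mapsto\mathbf n$. The projections are bounded by (2), and they converge on the harmonics, whose span is dense in the continuous functions. They therefore converge weakly to a measure $\mu$. This gives (A), and also

$$\|\mu\|\le\liminf_{\varepsilon\to0}\|\delta_\varepsilon\|_1. \tag{12}$$

For a sequence $\varepsilon_n\to0$, the functions $g_n(s)=\int\delta_{\varepsilon_n}r^{-s}Y_l\,dx$ are smooth, and their derivatives are the integrals in (11). Lemma 2 gives (B) and (C).

Conversely, assume (A)–(C). For each $l$ let $g_{ln}$ be the sequence from Lemma 2. Choose finite sums $P_n=\sum_{l\le L_n}c_{ln}Y_l$, with $L_n\to\infty$, such that

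$$c_{ln}\to\omega_{l0}(0),\qquad\int|P_n|\,d\Omega\le\|\mu\|+1/n.$$

One obtains them by truncating the harmonic expansion of the Poisson integral of $\mu$ at radius $1-1/n$. For $d=1$, take $L_n=1$ and let $P_n$ be the density of $\mu$.

For each $l\le L_n$ apply Lemma 3 with

$$g=g_{ln},\qquad b_0=c_{ln},\qquad b_p=\omega_{lp}(0)\ \ (1\le p\le n),\qquad\eta=\frac1{n(L_n+1)}.$$

Call the resulting combs $\beta_l$, and put

$$\delta_{n,T}=\sum_{l\le L_n}Y_l(\mathbf n)\,D_{\beta_l}.$$

This function is smooth and has compact support in $0<r<\varepsilon$. By orthonormality and (3), its integral against $r^{-s}t^pY_l$ is $(R\hat\beta_l)^{(p)}(s)$. Since $\int|Y_l|\,d\Omega\le1$, it is within $1/n$ of $P_nD_T$ in $L^1$. Hence $\|\delta_{n,T}\|_1\le\|\mu\|+2/n$.

All nodes lie in an interval $[T,\Lambda_nT]$, so $\sup|\delta_{n,T}|\le C_n\varepsilon^{-d\Lambda_n}$. For fixed $n$ and large $T$ this is at most $h(\varepsilon)$.

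Choose $T_n\uparrow\infty$ so that all these statements hold for $T\ge T_n$, and define $\delta_\varepsilon=\delta_{n,T}$ for $T_n\le T<T_{n+1}$. Then (2) and (11) hold, and (12) gives $\|\delta_\varepsilon\|_1\to\|\mu\|$.

In the radial case $\mu=d\Omega$, and only the term $l=0$ is needed. If only $p=0$ is prescribed, take any smooth $g_{ln}$ converging pointwise to $\omega_{l0}$, and put $b_p=0$ for $p\ge1$. ∎

For example, one may choose arbitrary values $\omega(1),\omega(2),\dots$ in (1) and give the value zero to every other positive order. One may not give the value one to the rational orders and zero to the irrational ones, since that function is not of the first Baire class. Yet every finite part of this last prescription can be realized, so the obstruction is invisible at finite order.

Taking $\omega_{00}(0)=1$ and all other values zero gives a radial model with $\|\delta_\varepsilon\|_1\to1$. It extends (5) to expansions that also contain terms $r^{-s}(\ln r)^pf(\mathbf n)$ with $s\ge0$ and $p=1,2,\dots$

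## 4 How tame can a good δ-function be?

The last example shows that the negative part of a good function may have vanishing mass. There is nevertheless a price, which appears in the range of scales that the function must occupy.

**Theorem 2.** *Let $0<a<b<\infty$ and $\kappa>1$, and consider models supported in the shells $\varepsilon^\kappa\le r\le\varepsilon$.*

*(i) If $\kappa\ge\kappa_*(a/b)$, then for every function $\omega$ of the first Baire class on $(a,b)$ there is such a model assigning $\omega(s)$ to $r^{-s}$ for all $s\in(a,b)$. It can be taken smooth and radial, with $\|\delta_\varepsilon\|_1\to1$.*

*(ii) If $\kappa<\kappa_*(a/b)$, then for every such model and every sequence $\varepsilon_j\to0$ there is $s\in(a,b)$ for which $\int\delta_{\varepsilon_j}r^{-s}dx$ is unbounded.*

*Proof.* (i) Exhaust $(a,b)$ by compact intervals $[a_n,b_n]$. Since $\kappa_*$ is strictly decreasing, we can choose $\kappa_n$ with $\kappa_*(a_n/b_n)<\kappa_n<\kappa$. Take continuous $\psi_n\to\omega$, and combs $\alpha_n'$ on the nonnegative integers with $|R\hat\alpha_n'-\psi_n|\le1/n$ on $[a_n,b_n]$.

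Apply Lemma 1 to $\alpha_n'-[T]$, with the interval $[a_n,b_n]$, the ratio $\kappa_n$ and $m=0$. For large $T$, the function $D_{[T]+\nu}$ is supported where $T\le t\le\kappa_nT+1\le\kappa T$. It is within $1/n$ of $D_T$ in $L^1$, and its integral against $r^{-s}$ is within $2/n$ of $\psi_n(s)$ on $[a_n,b_n]$. Let $n$ grow slowly with $T$, as in the proof of Theorem 1.

(ii) Suppose that the entire functions $M_j(z)=\int\delta_{\varepsilon_j}r^{-z}dx$ are bounded at each point of $(a,b)$. Let $C$ bound the norms $\|\delta_{\varepsilon_j}\|_1$, and consider the subharmonic functions

$$u_j=\frac1{T_j}\ln\frac{|M_j|}{C},\qquad T_j=\ln(1/\varepsilon_j).$$

The support condition gives

$$u_j(z)\le\xi\quad(\xi\le0),\qquad u_j(z)\le\kappa\xi\quad(\xi\ge0).$$

Also $u_j(0)\to0$ by (2), while the positive parts $u_j^+$ tend to zero boundedly on $(a,b)$.

In $G$ the function $u_j-\kappa v$ is subharmonic and bounded above. It is nonpositive on the imaginary axis and equals $u_j$ on $[a,b]$. If $\varpi_z$ denotes the harmonic measure of $G$ at $z$, then

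$$u_j(z)\le\kappa v(z)+\int_{[a,b]}u_j^+\,d\varpi_z .$$

The two endpoints have harmonic measure zero, so dominated convergence gives $\limsup u_j\le\kappa v$ in $G$.

Now apply the mean value inequality on a circle $|z|=\Delta<a$, and use Fatou's lemma. Since $v(z)=\xi/\kappa_*+O(|z|^3)$ near the origin,

$$0=\lim_j u_j(0)\le\frac1{2\pi}\int_{\pi/2}^{3\pi/2}\Delta\cos\theta\,d\theta+\frac\kappa{2\pi}\int_{-\pi/2}^{\pi/2}v(\Delta e^{i\theta})\,d\theta=\frac\Delta\pi\Big(\frac\kappa{\kappa_*}-1\Big)+O(\Delta^3).$$

Letting $\Delta\to0$ gives $\kappa\ge\kappa_*$, contrary to the hypothesis. ∎

The threshold depends neither on the dimension nor on the prescribed values. By (7) it tends to infinity as $a\to0$, and this settles the question of height.

**Theorem 3.** *Suppose a model satisfies $\sup|\delta_{\varepsilon_j}|\le\varepsilon_j^{-N}$ for some $N>0$ along a sequence $\varepsilon_j\to0$. Then there are arbitrarily small $s>0$ for which $\int\delta_{\varepsilon_j}r^{-s}dx$ is unbounded. Consequently, the growth condition on $h$ in Theorem 1 is necessary as well as sufficient.*

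*Proof.* Let $0<b\le1/2$ and $\kappa=2N+2$. For $0\le s\le b$,

$$\int_{r<\varepsilon_j^\kappa}|\delta_{\varepsilon_j}|\,r^{-s}dx\le C\varepsilon_j^{-N+\kappa(d-b)}\le C\varepsilon_j .$$

We may therefore discard this inner part without affecting (2) or the boundedness of the integrals. What remains is supported in $\varepsilon_j^\kappa\le r\le\varepsilon_j$. With $a=b/\kappa$, inequality (7) gives $\kappa<\kappa_*(a/b)$. The proof of Theorem 2(ii) uses only the given sequence, so it supplies the required $s\in(a,b)$.

Finally, if $\varepsilon^Nh(\varepsilon)$ fails to tend to infinity for some $N$, then $h(\varepsilon_j)\le\varepsilon_j^{-N-1}$ along some sequence $\varepsilon_j\to0$. ∎

In particular, no model that is good to all orders obeys the power bounds in $1/\varepsilon$ required of Colombeau's moderate families, $\varepsilon$ being the radius of the support.

Let us return to the object $\breve\delta$ of [2], with $d=1$. It is represented there by square wells of depth $\varepsilon^{-2}$ on $|x|\le\varepsilon$. These have integral $-2/\varepsilon$, so the proposed rule $\breve\delta=-\delta/|x|+c\,\delta\operatorname{sgn}x$ cannot be tested on functions that are nonzero at the origin. With the model (4), put instead

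$$\breve\delta_\varepsilon=\Big(-\frac1{|x|}+c\operatorname{sgn}x\Big)\delta_\varepsilon .$$

These functions are smooth, since $\delta_\varepsilon$ vanishes to infinite order at the origin, and $|x|\breve\delta_\varepsilon\to-\delta$ on all continuous functions. If $\phi$ is $C^1$ on each side up to the origin, (5) gives

$$\lim_{\varepsilon\to0}\int\phi\,\breve\delta_\varepsilon\,dx=-\frac{\phi'(0+)-\phi'(0-)}2+c\,\frac{\phi(0+)-\phi(0-)}2 .$$

The formal rule thus becomes an actual limit. A model of order one would suffice for this case, but the single family (4) can be divided by every real power. For a function with a power expansion up to order $r^q$, integration against $r^{-q}\delta_\varepsilon$ yields in the limit the angular mean of the coefficient of $r^q$.

Three limitations should be kept in mind. No model restores the product rule $\widetilde{FG}=\widetilde F\,\widetilde G$, whose failure is known from [3, 4], because $\widetilde r=0$ while $r\cdot r^{-1}=1$. Complex orders have not been considered. The results also concern $\breve\delta$ only as a factor in integrals, and not as a potential in the Schrödinger equation. For real powers, logarithms and spherical harmonics, however, the question raised in [2] has a complete answer: the realistic delta functions are exactly those described by (A), (B) and (C).

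## References

[1] L. Infeld and J. Plebański, *Motion and Relativity* (Pergamon and PWN, 1960), Appendices 1 and 2.

[2] O. Rosas-Ortiz, On the Dirac–Infeld–Plebański delta function, in *Topics in Mathematical Physics, General Relativity and Cosmology in Honor of Jerzy Plebański* (World Scientific, 2006) 373–385; arXiv:0705.0376.

[3] L. Blanchet and G. Faye, Hadamard regularization, *J. Math. Phys.* **41** (2000) 7675; arXiv:gr-qc/0004008.

[4] P. Jaranowski and G. Schäfer, Derivation of local-in-time fourth post-Newtonian ADM Hamiltonian for spinless compact binaries, arXiv:1508.01016, Appendix A.

[5] R. Estrada and S. A. Fulling, Functions and distributions in spaces with thick points, *Int. J. Appl. Math. Stat.* **10** (2007) 25; Y. Yang and R. Estrada, Distributions in spaces with thick points, *J. Math. Anal. Appl.* **401** (2013) 821.

[6] A. J. Durán, The Stieltjes moments problem for rapidly decreasing functions, *Proc. Amer. Math. Soc.* **107** (1989) 731; R. Estrada and J. Vindas, General Stieltjes moment problems for rapidly decreasing smooth functions, *Studia Math.* **238** (2017), no. 3.

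[7] A. Padilla and R. G. C. Smith, Smoothed asymptotics: from number theory to QFT, arXiv:2401.10981.

[8] R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, *Proc. Amer. Math. Soc.* **15** (1964) 625.

[9] R. Aron, F. Bayart, P. Gauthier, M. Maestre and V. Nestoridis, Dirichlet approximation and universal Dirichlet series, arXiv:1608.06457, Theorem 3.1. See also A. Mouze, Universality of general Dirichlet series with respect to partial sums, arXiv:2611.38073.

[10] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997).

[11] U. B. Darji, Limits of differentiable functions, *Proc. Amer. Math. Soc.* **124** (1996) 129.
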